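\documentclass[reqno,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Eel}{E_{\rm el}}
\newcommand{\Esurf}{E_{\rm surf}}
\newcommand{\Etot}{E_\eps^{(p)}(u;\chi)}
\newcommand{\Einf}{E_\eps^{(p)}(\mathcal{A}_F)}
\newcommand{\Kqc}{K^{\rm qc}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title[Scaling of the Tartar square via finite differences]{Energy scaling of the singularly perturbed Tartar square via finite differences}
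\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower scaling bound $\exp(-C\log(\eps^{-1})^{1/2})$ for the singularly perturbed Tartar square, which {\sc Machill} \cite{Ma26} obtained by refining the Fourier bootstrap of {\sc R\"uland and Tribuzio} \cite{RT22}. The proof iterates one elementary inequality for the area of the set on which the phase indicator differs from its translate. It uses no Fourier analysis, covers $L^p$-based elastic energies for all $p\geq1$, and yields the smaller constant $C=2\sqrt{p\log 12}$. We also simplify the upper bound construction. Finally, a refinement of the lower bound shows that the optimal constant is $\sqrt{2p\log 2}$.
\end{abstract}

\maketitle

\section{Introduction}

In models for shape-memory alloys, the stress-free deformations $u$ of a body $\Omega\subset\R^2$ solve a differential inclusion
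\begin{equation}\label{eq:incl}
\nabla u\in K\quad\text{almost everywhere in }\Omega,
\end{equation}
where the matrices in $K$, the wells, describe the phases of the material \cite{BJ87,M99}. Two wells whose difference has rank one can be mixed in a laminate. It is less obvious that microstructure can also form when no such pair exists. The standard example is the Tartar square \cite{T93},
\begin{equation}\label{eq:wells}
K:=\{A_1,\dots,A_4\}:=\{\diag(-1,-3),\ \diag(-3,1),\ \diag(1,3),\ \diag(3,-1)\}.
\end{equation}
For this set, Lipschitz solutions of \eqref{eq:incl} are locally affine, but approximate solutions can attain any affine boundary datum in the quasiconvex hull
\begin{equation}\label{eq:hull}
\Kqc=\operatorname{conv}\{J_1,\dots,J_4\}\cup\bigcup_{k=1}^4[A_k,J_k].
\end{equation}
Here $J_1=\diag(-1,1)$, $J_2=\diag(1,1)$, $J_3=-J_1$ and $J_4=-J_2$. We refer to \cite{M99} and \cite[Section~1.1]{RT22} for these facts.

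The complexity of such approximate solutions can be measured by penalizing interfaces. Let $\Omega:=(0,1)^2$, let $\langle\cdot\rangle$ denote the mean over $\Omega$, and set
\[
\mathcal{A}_F:=\{u\in W^{1,p}_{\rm loc}(\R^2;\R^2):\ \nabla u\text{ is $\Z^2$-periodic},\ \langle\nabla u\rangle=F\}.
\]
For $u\in\mathcal A_F$ and a phase indicator $\chi\in BV(\Omega;K)$ we consider the energy
\[
\Etot:=\Eel+\eps\Esurf:=\int_\Omega|\nabla u-\chi|^p\di x+\eps\,|D\chi|(\Omega),
\]
where matrices carry the Euclidean norm. We write $\Einf$ for the infimum over all such pairs $(u,\chi)$. Our main purpose is a simple proof of the following estimate.

\begin{theorem}[Lower bound]\label{th:low}
Let $p\in[1,\infty)$ and $F\in\R^{2\times2}\setminus K$. There is a constant $c_{\rm low}=c_{\rm low}(p,F)>0$ such that
\begin{equation}\label{eq:low}
\Einf\geq c_{\rm low}\exp\big(-C_{\rm low}\log(\eps^{-1})^{1/2}\big)\quad\text{for all }\eps\in(0,1),
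\end{equation}
where $C_{\rm low}=2\sqrt{p\log 12}<3.1528\sqrt p$.
\end{theorem}

The first ansatz-free lower bound is due to {\sc R\"uland and Tribuzio} \cite{RT22}. They treated $p=2$, with the power $\frac12+\nu$ of the logarithm for any $\nu>0$. {\sc Machill} \cite[Theorem~1.1]{Ma26} removed the loss $\nu$ and proved \eqref{eq:low} for $p\geq2$ and $F\in\Kqc\setminus K$, with $C_{\rm low}\leq\max\{4.9730\sqrt p,\,3.2243\,p\}$. Theorem~\ref{th:low} contains this result, improves the constant for every $p$, and adds the range $1\leq p<2$. Its proof is complete within Section~\ref{sec:low}.

The remaining two sections identify the best constant. We first give a shorter proof of the upper bound \cite[Theorem~1.2]{Ma26}, which sharpens earlier bounds of {\sc Winter} \cite{W97} and {\sc Chipot} \cite{C99}.

\begin{theorem}[Upper bound]\label{th:upp}
Let $p\in[1,\infty)$, $F\in\Kqc\setminus K$ and $0<C_{\rm upp}<\sqrt{2p\log2}$. There is a constant $c_{\rm upp}=c_{\rm upp}(p,F,C_{\rm upp})>0$ such that
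\[
\Einf\leq c_{\rm upp}\exp\big(-C_{\rm upp}\log(\eps^{-1})^{1/2}\big)\quad\text{for all }\eps\in(0,1).
\]
\end{theorem}

We then close the gap between the two constants, which was left open in \cite{Ma26}.

\begin{theorem}[Optimal constant]\label{th:sharp}
Let $p\in[1,\infty)$ and $F\in\Kqc\setminus K$. Then \eqref{eq:low} holds for every $C_{\rm low}>\sqrt{2p\log2}$, with $c_{\rm low}$ depending also on $C_{\rm low}$. Together with Theorem~\ref{th:upp}, this gives
\[
\lim_{\eps\to0}\frac{-\log\Einf}{\log(\eps^{-1})^{1/2}}=\sqrt{2p\log2}.
\]
\end{theorem}

All three theorems remain true under the Dirichlet condition $u=Fx$ on $\partial\Omega$. Indeed, in this case $u-Fx$ extends periodically, and our competitors satisfy this condition.

Let us relate the argument to earlier work. Exact solutions are rigid because $\partial_1u_1$ does not depend on $x_2$, $\partial_2u_2$ does not depend on $x_1$, and on $K$ each diagonal entry determines the other, see \cite[Section~3.1]{RT22}. The idea of quantifying this by an iteration over scales which alternates between the two directions is due to \cite{RT22}, and we keep it. There, as in \cite{RT23,RTTZ25,Ma26}, it is carried out in Fourier space. One entry is written as a polynomial in the other in order to control Fourier supports, and the polynomial then has to be estimated on truncations of $\chi$. This is the source of the loss in \cite{RT22} and the reason for the de la Vall\'ee Poussin kernels in \cite{Ma26}. Our observation is that the difficulty disappears if frequency truncations are replaced by translations. A translate of $\chi$ still takes values in $K$, so it differs from $\chi$ in one diagonal entry exactly where it differs in the other.

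Real-space lower bounds have a long history, see {\sc Kohn and M\"uller} \cite{KM94} and {\sc Chan and Conti} \cite{CC15} for two wells. For second-order laminates they were obtained by {\sc Lorent} \cite{L01} and, for all $p\geq1$, by {\sc Hofmann, Machill and R\"uland} \cite{HMR26}. Lemma~\ref{lem:el} below is an averaged form of the comparison of $u$ along parallel lines that underlies such arguments. Averaging over all positions spares us the selection of good rectangles and makes the estimate easy to iterate.

\section{Lower bound}\label{sec:low}

Fix $u\in\mathcal A_F$ and $\chi\in BV(\Omega;K)$, and extend $\chi$ periodically. All norms are taken over $\Omega$, so they are translation invariant on periodic functions. We write $\Delta_j^tf:=f(\cdot+te_j)-f$ and define
\[
\omega(h):=\max_{j=1,2}\ \sup_{|t|\leq h}\ \big|\{x\in\Omega:\Delta_j^t\chi(x)\neq0\}\big|,\qquad h>0.
\]
The constraint $\langle\nabla u\rangle=F$ forces $\omega(1)$ to be of order one, while the surface energy controls $\omega(\eps)$. We bridge these two scales by means of the elastic energy.

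\subsection{The elastic energy and finite differences}
Consider the one-dimensional averages
\[
f_{i,\ell}(x):=\int_0^1\chi_{ii}(x+s\ell e_i)\di s,\qquad i=1,2,\quad\ell>0.
\]
If the elastic energy is small, they vary slowly in the transversal direction.

\begin{lemma}[Control via elastic energy]\label{lem:el}
Let $\{i,j\}=\{1,2\}$, $0<\ell\leq h$ and $|t|\leq h$. Then
\[
\|\Delta_j^tf_{i,\ell}\|_{L^p}\leq\frac{4h}{\ell}\,\Eel^{1/p}.
\]
\end{lemma}

\begin{proof}
The difference quotient
\[
q:=\ell^{-1}\Delta_i^\ell u_i=\int_0^1\partial_iu_i(\cdot+s\ell e_i)\di s
\]
is periodic and satisfies $\|q-f_{i,\ell}\|_{L^p}\leq\|\partial_iu_i-\chi_{ii}\|_{L^p}\leq\Eel^{1/p}$. Since $\chi$ is diagonal, we also have $\|\partial_ju_i\|_{L^p}\leq\Eel^{1/p}$. Thus $\partial_jq=\ell^{-1}\Delta_i^\ell\partial_ju_i$ has $L^p$-norm at most $2\ell^{-1}\Eel^{1/p}$, and
\[
\|\Delta_j^tf_{i,\ell}\|_{L^p}\leq2\|q-f_{i,\ell}\|_{L^p}+|t|\,\|\partial_jq\|_{L^p}\leq\Big(2+\frac{2h}{\ell}\Big)\Eel^{1/p}\leq\frac{4h}{\ell}\,\Eel^{1/p}.\qedhere
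\]
\end{proof}

\subsection{The surface energy and finite differences}
The next lemma is the usual translation estimate in $BV$, with the jumps created by the periodic extension taken into account.

\begin{lemma}[Control via surface energy]\label{lem:surf}
For all $h>0$ it holds that $\omega(h)\leq h\Esurf$.
\end{lemma}

\begin{proof}
The restrictions of $\chi$ to the sections of $\Omega$ in direction $e_j$ have total variations whose integral is at most $\Esurf$, see \cite[Theorem~3.103]{AFP}. As the wells are more than $2$ apart, almost every restriction is piecewise constant, and its variation is at least $2n$, where $n$ is its number of jumps. The periodic extension has at most $2n$ jumps per period, because a new jump can appear only if $n\geq1$. Hence $\Delta_j^t\chi\neq0$ on a part of the section of length at most $2n|t|$. It remains to integrate over the sections.
\end{proof}

\subsection{Quantitative interaction of scales}
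We now use the wells. By \eqref{eq:wells}, for $i=1,2$ and distinct $A,B\in K$,
\begin{equation}\label{eq:gap}
2\leq|A_{ii}-B_{ii}|\leq6.
\end{equation}

\begin{proposition}[Scale reduction]\label{prop:red}
For $0<\ell\leq h$ it holds that
\[
\omega(h)\leq12\,\omega(\ell)+\Big(\frac{4h}{\ell}\Big)^p\Eel.
\]
\end{proposition}

\begin{proof}
Let $\{i,j\}=\{1,2\}$, $|t|\leq h$ and $f:=f_{i,\ell}$. Wherever $\Delta_j^t\chi\neq0$, we have $|\Delta_j^t\chi_{ii}|\geq2$ by \eqref{eq:gap}. At such a point, $|\Delta_j^t(\chi_{ii}-f)|\geq1$ or $|\Delta_j^tf|\geq1$. Markov's inequality therefore gives
\[
\big|\{x\in\Omega:\Delta_j^t\chi(x)\neq0\}\big|\leq2\|\chi_{ii}-f\|_{L^1}+\|\Delta_j^tf\|_{L^p}^p.
\]
The last term is controlled by Lemma~\ref{lem:el}. For the first one, \eqref{eq:gap} yields
\[
\|\chi_{ii}-f\|_{L^1}\leq\int_0^1\|\Delta_i^{s\ell}\chi_{ii}\|_{L^1}\di s\leq6\,\omega(\ell).\qedhere
\]
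\end{proof}

\subsection{Proof of Theorem~\ref{th:low}}

\begin{proof}[Proof of Theorem~\ref{th:low}]
\emph{Step 1 (The largest scale).} The diameter of $K$ is less than $7$. Translating in one coordinate at a time, we find
\begin{equation}\label{eq:transl}
\|\chi(\cdot+y)-\chi\|_{L^1}\leq14\,\omega(h)\quad\text{for }y\in[0,h]^2.
\end{equation}
Averaging over $y\in\Omega$ gives $\|\chi-\langle\chi\rangle\|_{L^1}\leq14\,\omega(1)$. Moreover, by H\"older's inequality,
\begin{equation}\label{eq:mean}
|\langle\chi\rangle-F|=|\langle\chi-\nabla u\rangle|\leq\Eel^{1/p}.
\end{equation}
Thus $d:=\dist(F,K)>0$ satisfies $d\leq\|\chi-F\|_{L^1}\leq14\,\omega(1)+\Eel^{1/p}$. If $\Eel\geq(d/2)^p$, there is nothing to prove. We may hence assume that $\omega(1)\geq d/28$.

\emph{Step 2 (Iteration).} Let $m\geq1$ be an integer. We apply Proposition~\ref{prop:red} with $h=\eps^{k/m}$ and $\ell=\eps^{(k+1)/m}$ for $k=0,\dots,m-1$, and then Lemma~\ref{lem:surf}. This gives
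\[
\frac d{28}\leq\omega(1)\leq12^m\omega(\eps)+4^p\eps^{-p/m}\Eel\sum_{k=0}^{m-1}12^k\leq4^p\,12^m\,\eps^{-p/m}\,\Etot.
\]

\emph{Step 3 (Optimization).} With $L:=\log(\eps^{-1})$ and $m:=\lceil\sqrt{pL/\log12}\,\rceil$ we have
\[
12^m\eps^{-p/m}=\exp\Big(m\log12+\frac{pL}{m}\Big)\leq12\exp\big(2\sqrt{pL\log12}\big).
\]
This proves \eqref{eq:low} with $c_{\rm low}=\min\{(d/2)^p,\,4^{-p}d/336\}$.
\end{proof}

\begin{remark}[Other wells]
The same proof applies to every finite set of diagonal $2\times2$ matrices without rank-one connections. If \eqref{eq:gap} holds with bounds $a$ and $b$ in place of $2$ and $6$, the factor $12$ becomes $4b/a$.
\end{remark}

\section{Upper bound}\label{sec:upp}

We follow the classical scheme of repeated splitting, with length scales of the type used in \cite{W97,Ma26}. Instead of the nested branching patterns of \cite{RT23,Ma26}, we use pyramids over thin rhombi. These are standard building blocks in convex integration, where coverings with controlled perimeter were studied by {\sc R\"uland, Zillinger and Zwicknagl} \cite{RZZ18}. A crude covering suffices here, since a logarithmic loss of perimeter in each step does not affect the constant in the exponent.

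\subsection{Explicit construction}

\subsubsection{Preparations}
Recall \eqref{eq:hull}. We assign the \emph{level} $0$ to the wells, $1$ to $J_1,\dots,J_4$, $2$ to the other points of the segments $[A_k,J_k]$, and $3$ to the remaining points of $\Kqc$. The latter form the open square with corners $J_1,\dots,J_4$.

Every $G\in\Kqc\setminus K$ is the midpoint of two matrices
\begin{equation}\label{eq:split}
G^\pm=G\pm\lambda\,e_i\otimes e_i\in\Kqc,\qquad|\lambda|\leq2,\quad i\in\{1,2\},
\end{equation}
such that the level of $G^+$ is smaller than that of $G$, and the level of $G^-$ is not larger. At level $1$ we use $J_{k-1}=\frac12(A_k+J_k)$, with indices modulo $4$. At level $2$ we take the longest subsegment of $[A_k,J_k]$ centred at $G$. At level $3$ we take the longest segment in direction $e_1\otimes e_1$ which is centred at $G$ and lies in the closed square.

\begin{lemma}[Building block]\label{lem:block}
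Let $T\subset\Omega$ be an open triangle, $\{i,j\}=\{1,2\}$, $\kappa\in(0,1]$ and $n\in\N$. There are finitely many disjoint open triangles $T'\subset T$ and a function $v\in W_0^{1,\infty}(T)$, vanishing outside their closures, with the following properties.
\begin{itemize}
\item[(i)] On each $T'$, the function $v$ is affine with $|\partial_iv|=1$ and $|\partial_jv|=\kappa$. Each sign of $\partial_iv$ occurs on an area of at most $|T|/2$.
\item[(ii)] $|T\setminus\bigcup T'|\leq2^{-n}\Per(T)$ and $\sum\Per(T')\leq32(n+1)\kappa^{-1}\Per(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
A linear image of the dyadic squares gives nested tilings of the plane by open rhombi, where a tile of generation $l\in\Z$ has diagonals of length $\kappa2^{-l}$ along $e_i$ and $2^{-l}$ along $e_j$. Select all tiles of generation $l\leq n$ which are contained in $T$ while their parent is not. They are disjoint, and $l\geq0$ because $T\subset\Omega$. On a selected tile with centre $z$ we set
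\[
v(x):=\kappa2^{-l-1}-|x_i-z_i|-\kappa|x_j-z_j|,
\]
and elsewhere $v:=0$. The diagonals cut each selected tile into four triangles $T'$, and (i) follows.

The points of $T$ within distance $\rho$ of $\partial T$ have area at most $\rho\Per(T)$. Almost every point of $T$ at distance more than $2^{-n}$ from $\partial T$ is covered, which gives the first bound in (ii). A selected tile of generation $l$ has area $\kappa4^{-l}/2$ and lies within distance $2^{1-l}$ of $\partial T$. So there are at most $2^{l+2}\kappa^{-1}\Per(T)$ such tiles. Each contributes at most $8\cdot2^{-l}$ to the sum of the perimeters, and we sum over $l=0,\dots,n$.
\end{proof}

\subsubsection{The iteration}
Fix integers $m,n\geq1$ and set $\kappa_k:=2^{(k-m)/p}$ for $k=1,\dots,m$. We start with $u_0(x):=Fx$ and the family $\mathcal T_0$ of the two triangles into which a diagonal cuts $\Omega$.

Suppose that on each $T\in\mathcal T_{k-1}$ the gradient $\nabla u_{k-1}$ is constant, with diagonal part $G\in\Kqc$. We call $T$ \emph{active} if $G\notin K$. On each active $T$ we add $\lambda ve_i$ to $u_{k-1}$, where $\lambda$ and $i$ are taken from \eqref{eq:split} and $v$ from Lemma~\ref{lem:block} with $\kappa=\kappa_k$. This defines $u_k$, and $\mathcal T_k$ is the family of all new triangles. On each of them the diagonal part of the gradient has become $G^+$ or $G^-$, and the off-diagonal part has changed by at most $2\kappa_k$.

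Finally, we set $u:=u_m$, so that $u=Fx$ on $\partial\Omega$. We let $\chi$ be the diagonal part of $\nabla u$ on the inactive triangles of $\mathcal T_0,\dots,\mathcal T_m$, and $\chi:=A_1$ on the rest $U$ of $\Omega$.

\begin{lemma}[$m$th-order construction]\label{lem:energy}
With $P:=(32(n+1))^m\,2^{m^2/(2p)}$ and a constant $C=C(p)$, it holds that
\[
\Etot\leq Cm^32^{-m}+C(\eps+2^{-n})\,mP.
\]
\end{lemma}

\begin{proof}
Each triangle in $\mathcal T_k$ carries a sequence of $k$ signs, recording the choices between $G^+$ and $G^-$. By Lemma~\ref{lem:block}(i), each sequence occupies an area of at most $2^{-k}$. Every plus sign lowers the level, so an active triangle has at most two of them. The active triangles in $\mathcal T_k$ therefore have total area
\[
V_k\leq(k+1)^22^{-k}.
\]
By Lemma~\ref{lem:block}(ii) and $\prod_{k=1}^m\kappa_k^{-1}\leq2^{m^2/(2p)}$, the perimeters of the triangles in each $\mathcal T_k$ sum to at most $CP$. Hence $\Esurf\leq CmP$. The set $U$ consists of the active triangles in $\mathcal T_m$ and the parts left uncovered in the $m$ steps, so $|U|\leq V_m+Cm2^{-n}P$.

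The diagonal part of $\nabla u-\chi$ is bounded and vanishes outside $U$. At a point last modified in step $k$, the off-diagonal part is at most $2\sum_{l\leq k}\kappa_l\leq C\kappa_k$, and these points have area at most $V_{k-1}$. Thus
\[
\Eel\leq C|U|+C\sum_{k=1}^m\kappa_k^pV_{k-1}\leq Cm^32^{-m}+Cm2^{-n}P.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:upp}}

\begin{proof}[Proof of Theorem~\ref{th:upp}]
Choose $\theta\in(0,1)$ with $\theta\sqrt{2p\log2}>C_{\rm upp}$. With $L:=\log(\eps^{-1})$, set $n:=\lceil L/\log2\rceil$ and $m:=\lceil\theta\sqrt{2pL/\log2}\,\rceil$. Then $2^{-n}\leq\eps$, and as $\eps\to0$,
\[
m^32^{-m}\leq CL^{3/2}\exp\big(-\theta\sqrt{2pL\log2}\big),\qquad\eps mP=\exp\big(-(1-\theta^2)L+O(\sqrt L\log L)\big).
\]
Lemma~\ref{lem:energy} gives the claim for small $\eps$. For the remaining $\eps$ we use the competitor $u=Fx$, $\chi=A_1$.
\end{proof}

\section{The optimal constant}\label{sec:sharp}

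To prove Theorem~\ref{th:sharp}, we lower the factor $12$ in Proposition~\ref{prop:red} to almost $2$ and let the ratio of consecutive scales vary. The proof again rests on Lemmas~\ref{lem:el} and~\ref{lem:surf}, but $\omega$ is replaced by a nonlinear function of local averages of $\chi$. Two ingredients are classical. Products of positive parts were used as test functions by {\sc Tartar} \cite{T93} and {\sc \v Sver\'ak} \cite{S92}. That the two diagonal entries behave almost like independent variables on each scale is the idea behind the theorem of {\sc M\"uller} \cite{M99b} on diagonal matrices; compare also the bi-martingales of \cite{AH86}.

\subsection{An inequality for independent variables}
We identify $\diag(z_1,z_2)$ with $z\in\R^2$ and write $|z|_\infty:=\max\{|z_1|,|z_2|\}$. The set $K$ lies in $S:=[-3,3]^2$ and is invariant under the rotation $R(z_1,z_2):=(-z_2,z_1)$. Fix $\delta\in(0,\frac14]$ and let
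\[
M:=\frac{4+2\delta}{2-3\delta}>2.
\]
For $s\in[0,\delta]$ and $z\in S$ we set $\gamma_s(z):=(z_1-1-s)_+(z_2+1-s)_+$ and
\[
\phi_s(z):=(3-s-|z|_\infty)_+,\qquad g_s(z):=\sum_{k=0}^3\gamma_s(R^kz),\qquad\Psi_s:=\phi_s+102\,\delta^{-2}g_s.
\]
These functions are nonnegative, bounded and Lipschitz, uniformly in $s$, and $\Psi_0$ vanishes on $K$. Comparing the positive parts one by one, we see that
\begin{equation}\label{eq:shift}
\Psi_{s+\tau}(z)\leq\Psi_s(w)\quad\text{if }|z-w|_\infty\leq\tau\leq\delta-s.
\end{equation}

\begin{lemma}[Loss per scale]\label{lem:indep}
Let $Z=(Z_1,Z_2)$ be a random point of $S$ with independent components, and let $s\in[0,\delta]$. Then $\Psi_s(\EE Z)\leq M\,\EE\Psi_s(Z)$.
\end{lemma}

\begin{proof}
Jensen's inequality and independence give $g_s(\EE Z)\leq\EE g_s(Z)$. As $M\geq2$, it suffices to show
\begin{equation}\label{eq:goal}
\phi_s(\EE Z)\leq M\,\EE\phi_s(Z)+102\,\delta^{-2}\,\EE g_s(Z).
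\end{equation}
Let $b:=1+2\delta$. By the choice of $M$,
\begin{equation}\label{eq:core}
M\phi_s(z)\geq3+b>4\quad\text{if }|z|_\infty\leq b.
\end{equation}
Since $\phi_s\leq3$, this proves \eqref{eq:goal} if $\PP(|Z|_\infty>b)\leq\frac14$. Otherwise, replacing $Z$ by some $R^kZ$, we may assume that $\PP(Z_2>b)\geq\frac1{16}$.

We claim that $Z$ then concentrates on $\Sigma:=\{z\in S:|z_1-1|\leq2\delta,\ z_2\geq-b\}$. We have $g_s\geq\delta^2$ on each of the sets
\[
\{z_1>1+2\delta,\ z_2>b\},\qquad\{z_1<1-2\delta,\ z_2>b\},\qquad\{|z_1-1|\leq2\delta,\ z_2<-b\},
\]
as the summands $k=0$, $k=3$ and $k=1$ show, respectively. Hence, by independence,
\begin{align*}
\PP(Z\notin\Sigma)&\leq16\,\PP(|Z_1-1|>2\delta,\ Z_2>b)+\PP(|Z_1-1|\leq2\delta,\ Z_2<-b)\\
&\leq17\,\delta^{-2}\,\EE g_s(Z).
\end{align*}
The convex function $\psi(z):=(3-s-z_2)_+$ satisfies $\phi_s\leq\psi\leq6$ on $S$. On $\Sigma$ we also have $\psi\leq M\phi_s$. Indeed, $\psi=\phi_s$ there if $z_2>b$, and otherwise $\psi\leq3+b$ and \eqref{eq:core} applies. Therefore
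\[
\phi_s(\EE Z)\leq\EE\psi(Z)\leq M\,\EE\phi_s(Z)+6\,\PP(Z\notin\Sigma),
\]
and \eqref{eq:goal} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
By \eqref{eq:hull}, $F$ is diagonal with $|F|_\infty<3$. Fix $\delta\in(0,\frac14]$ so small that $3\delta\leq3-|F|_\infty$ and $\sqrt{2p\log M}<C_{\rm low}$. Below, $C$ depends only on $p$ and $\delta$. Let $u$ and $\chi$ be as in Section~\ref{sec:low}. We may assume that $\Eel^{1/p}\leq\delta$.

\emph{Step 1 (Averages).} With $L:=\log(\eps^{-1})$, set $m:=1+\lceil\sqrt{2pL/\log M}\,\rceil$, $r_0:=1$ and $r_k:=M^{(k-m)/p}r_{k-1}$ for $k=1,\dots,m$. Then $r_m=M^{-m(m-1)/(2p)}\leq\eps$. Starting from $w_{m+1}:=\chi$, we define periodic functions with values in $S$ by
\[
w_k(x):=\int_\Omega w_{k+1}(x+r_ky)\di y,\qquad k=m,\dots,0.
\]
Let $s_k:=\delta(1-k/m)$ and $I_k:=\int_\Omega\Psi_{s_k}(w_k)\di x$. Since $w_0=\langle\chi\rangle$, \eqref{eq:mean} gives $I_0\geq3-2\delta-|F|_\infty\geq\delta$. Since $\Psi_0$ is Lipschitz and vanishes on $K$, \eqref{eq:transl} and Lemma~\ref{lem:surf} give
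\[
I_m\leq C\|w_m-\chi\|_{L^1}\leq C\omega(\eps)\leq C\eps\Esurf.
\]

\emph{Step 2 (Scale reduction).} Fix $k\in\{1,\dots,m\}$. For $x,y\in\Omega$ and $\{i,j\}=\{1,2\}$ let
\[
W(x,y):=w_k(x+r_{k-1}y),\qquad Z_i(x,y):=\int_0^1W_i(x,y)\di y_j.
\]
For fixed $x$ and uniformly distributed $y$, the components of $Z=(Z_1,Z_2)$ are independent, because $Z_i$ depends only on $y_i$. The mean of $Z$ is $w_{k-1}(x)$.

The averaging operators commute, so $(w_k)_i$ is an average of translates of $f_{i,r_k}$. By Jensen's inequality and Lemma~\ref{lem:el},
\[
\int_\Omega\int_\Omega|Z_i-W_i|^p\di x\di y\leq\sup_{|t|\leq r_{k-1}}\|\Delta_j^t(w_k)_i\|_{L^p}^p\leq4^pM^{m-k}\Eel.
\]
Thus $|Z-W|_\infty\leq\delta/m$ outside a subset of $\Omega\times\Omega$ of measure at most $Cm^pM^{m-k}\Eel$. Lemma~\ref{lem:indep}, \eqref{eq:shift} and the boundedness of $\Psi_s$ now yield
\[
I_{k-1}\leq M\int_\Omega\int_\Omega\Psi_{s_{k-1}}(Z)\di x\di y\leq MI_k+Cm^pM^{m-k}\Eel.
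\]

\emph{Step 3 (Conclusion).} Multiplying by $M^{k-1}$ and summing over $k$, we obtain
\[
\delta\leq I_0\leq M^mI_m+Cm^{p+1}M^m\Eel\leq Cm^{p+1}M^m\Etot.
\]
Here $M^m\leq M^2\exp(\sqrt{2pL\log M})$ and $m\leq C(1+\sqrt L)$. Since $\sqrt{2p\log M}<C_{\rm low}$, this proves \eqref{eq:low}.
\end{proof}

\end{document}
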